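\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\KK{{\mathbf K}}
\def\Sy{{\mathcal S}}
\def\fin{{\begin{flushright}\it Q.E.D.\end{flushright}}}

\begin{document}

\title[Particle creation between cosmological singularities]
{Particle creation between cosmological singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bachelot's theorem that a spatially compact
FLRW universe creates finitely many scalar particles between a Big Bang
and a Big Crunch or a Big Brake. We expand the Bogoliubov coefficient in
its Bremmer series and translate all the integration variables together.
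This single argument replaces the seven cases of the WKB proof, and it
removes the restriction to dimensions $d\leq5$ from the cases which had
it. The asymptotics of the linear fields at the singularities are also
proved, by Gronwall's lemma.
\end{abstract}

\maketitle

\section{Introduction}

A universe whose scale factor varies with time creates particles (see
\cite{parker}). Whether their number is finite depends on how fast the
Bogoliubov coefficients decay at high frequency. S.~A. Fulling
\cite{fulling} studied this decay between two regular times.
A.~Bachelot \cite{bachelot} reached the singularities themselves: he
classified the asymptotics of the Klein-Gordon fields at a Big Bang, a
Big Crunch, a Big Rip and a Sudden Singularity, built a scattering
operator, and proved that the number of created particles is finite
(\cite{bachelot}, Theorem 7.1). This last theorem is our main subject.
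Its proof in \cite{bachelot} uses two kinds of Liouville-Green (WKB)
solutions and the error bounds of F.~W.~J. Olver \cite{olver}, and it
matches these solutions to the asymptotic data in seven cases.

The underlying question is the decay of a one-dimensional reflection
coefficient, which has a long history. For the adiabatic invariant of an
oscillator we refer to J.~E. Littlewood \cite{littlewood}, W.~Wasow
\cite{wasow}, and the simplified WKB proof in \cite{ou}. Steplike
potentials are treated in \cite{cohen} and \cite{egorova}, under moment
conditions which exclude the $\tau^{-2}$ tails met below. Reflection by a
power singularity is computed in \cite{demanet}.

Our proof constructs no approximate solution. Its ingredients are
classical. The first order system for the instantaneous Bogoliubov
coefficients is familiar in cosmology \cite{zeldovich}. Its Picard
expansion is the series of H.~Bremmer \cite{bremmer}, \cite{atkinson}.
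The sum of this series is a nonlinear Fourier transform, which a
translation of the potential multiplies by a phase (see {\it e.g.}
\cite{yousefi}). Our contribution is to observe that differentiating
this symmetry gives the whole theorem at once. We now fix the setting,
which is that of \cite{bachelot}.\\

Let $(\KK,\gamma)$ be a complete Riemannian manifold of dimension
$d\geq3$, and let $I=(t_-,t_+)$ be a bounded interval. On $I\times\KK$ we
consider the metric $g=dt^2-a^2(t)\gamma$, with $a>0$, and the equation
\begin{equation}
\label{kg}
\Box_gu+m^2u+\xi R_gu=0,\qquad m\geq0,\quad\xi\in\RR.
\end{equation}
If $\xi\neq0$, the scalar curvature $R_\gamma$ is supposed bounded. For
some integer $l\geq2$ we assume that $a\in C^l(I)$ and that, as
$r:=|t-t_\pm|\to0$,
\begin{equation}
\label{scale}
\partial_r^k\left(a-c_0^\pm r^{\eta_0^\pm}-c_1^\pm r^{\eta_1^\pm}\right)
=o\left(r^{\eta_1^\pm-k}\right),\quad 0\leq k\leq l,
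\end{equation}
where $c_0^\pm>0$ and $\eta_0^\pm<\eta_1^\pm$. We omit the sign $\pm$ when
one end is fixed. The Big Bang and the Big Crunch have $\eta_0>0$, the
Big Rip has $\eta_0<0$, and the Sudden Singularities have $\eta_0=0$.
Among the latter, the Big Brake has $\eta_1>1$.

Fix $t_0\in I$, and put $\tau:=\int_{t_0}^tdt/a\in(\tau_-,\tau_+)$ and
$\varphi:=a^{\frac{d-1}{2}}u$. A dot stands for $\partial_t$ and a prime
for $\partial_\tau=a\partial_t$. Then (\ref{kg}) becomes
\begin{equation}
\label{conf}
\varphi''+A\varphi+V(\tau)\varphi=0,\qquad A:=-\Delta_\KK+\xi R_\gamma,
\end{equation}
\begin{equation}
\label{V}
V=m^2a^2+\kappa\left[d(d-1)\dot a^2+2d\,a\ddot a\right],\qquad
\kappa:=\xi-\frac{d-1}{4d}.
\end{equation}
The coupling is conformal when $\kappa=0$. For $\eta_0^\pm\geq0$ we put
\begin{equation}
\label{Vpm}
V_\pm:=\begin{cases}
m^2(c_0^\pm)^2&\text{if }\eta_0^\pm=0,\\
\kappa\,d(d-1)(c_0^\pm)^2&\text{if }\eta_0^\pm=1,\\
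0&\text{otherwise.}
\end{cases}
\end{equation}
Figure \ref{table}, which is justified in the Appendix, gives the
behaviour of $V$ at $\tau_+$ and the theorem that describes the field
there. The past end is symmetric.

\begin{figure}[ht]
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
\text{Singularity}&\kappa&\tau_+&\text{Potential}&\text{Theorem}\\
\hline
\eta_0\geq1&\text{any}&\infty&V-V_+\in L^1&\ref{wave}\\
-1<\eta_0<1&0&<\infty&V\in L^1&\ref{wave}\\
\eta_0=0,\ \eta_1>1&\neq0&<\infty&V\in L^1&\ref{wave}\\
\hline
\eta_0\leq-1&0&<\infty&V=O(s^{2\eta_0/(1-\eta_0)})&\ref{rip}\\
\eta_0=0,\ \eta_1\leq1&\neq0&<\infty&V=O(s^{\eta_1-2})&\ref{rip}\\
\hline
\eta_0<1,\ \eta_0\neq0&\neq0&<\infty&V=qs^{-2}+O(s^{\epsilon-2})
&\ref{barrier}\ (q>0)\\
\hline
\end{array}
$$
\caption{Here $s=\tau_+-\tau$, $\epsilon>0$, and
$q=\kappa d\eta_0[(d+1)\eta_0-2](1-\eta_0)^{-2}$.}
\label{table}
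\end{figure}

The main result is Theorem \ref{main}. For $\KK$ compact, it bounds the
number of particles created in the $n$th mode by $C(1+\lambda_n)^{-L-1}$,
where $\lambda_n$ is the $n$th eigenvalue of $-\Delta_\KK$ and $L$ is the
number of derivatives of $V$. It contains all six cases of Theorem 7.1 of
\cite{bachelot}, with the same regularity of $a$. Sections 2 and 3
construct the wave operators, and Section 5 proves the theorem. Section 4
is not needed for it, and treats the remaining lines of Figure
\ref{table}. No result of \cite{bachelot} is used.

\section{The Linear Cauchy Problem}

We denote by $H^z$ the Sobolev space with norm
$\Vert(1-\Delta_\KK)^{z/2}\cdot\Vert_{L^2}$. The Laplacian of a complete
manifold is essentially selfadjoint \cite{strichartz}, so $A$ is
selfadjoint with domain $H^2$. Fix $N\geq0$ such that $A+N\geq1$. By
interpolation and duality, $\Vert(A+N)^{z/2}\cdot\Vert_{L^2}$ is an
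equivalent norm on $H^z$ for $|z|\leq2$. For $\theta\in[0,1]$ and
$\delta\in\RR$ we introduce the space of data and its infrared cut-off,
$$
X_\theta:=H^{1-\theta}\times H^{-\theta},\qquad
X_{\theta,\delta}:=\chi_{[\delta,\infty)}(A)X_\theta .
$$

By the spectral theorem, $A$ is the multiplication by a real function
$\mu$ on some $L^2$ space. We put
$$
\omega:=(\mu+N)^{\frac12}\geq1,\qquad
|(z_0,z_1)|_\omega^2:=|z_0|^2+\omega^{-2}|z_1|^2,
$$
so that the squared norm of $X_\theta$ is equivalent to
$\int\omega^{2-2\theta}|\cdot|^2_\omega$. With dominated convergence, this
gives the following principle.

\begin{itemize}
\item[(P)] A measurable $2\times2$ matrix function of $\mu$, bounded for
$|\cdot|_\omega$ uniformly in $\mu$, defines a bounded operator on
$X_\theta$. If a uniformly bounded family of such functions converges for
each $\mu$, the operators converge strongly. On $X_{\theta,\delta}$, only
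the values $\mu\geq\delta$ matter.
\end{itemize}

It is therefore enough to study the ordinary differential equation
\begin{equation}
\label{mode}
\psi''+(\mu+V)\psi=0,\quad\text{that is}\quad
\psi''+\omega^2\psi=(N-V)\psi.
\end{equation}
We write $\Psi=(\psi,\psi')=T(\tau;\mu)\Psi(0)$ and
$\Phi=(\varphi,\varphi')$. The matrix $T$ is real and has determinant
one. The derivative of $|\Psi|_\omega^2$ is
$2\omega^{-2}(N-V)\Re(\bar\psi\psi')$, whence
\begin{equation}
\label{energy}
|\Psi(\tau)|_\omega\leq|\Psi(0)|_\omega
\exp\left(\frac1\omega\left|\int_0^\tau|V-N|\,d\sigma\right|\right).
\end{equation}

\begin{Proposition}
Given $\Phi(0)\in X_\theta$, equation (\ref{conf}) has a unique solution
in $C^0((\tau_-,\tau_+);H^{1-\theta})\cap
C^1((\tau_-,\tau_+);H^{-\theta})$, namely $\Phi(\tau)=T(\tau;A)\Phi(0)$.
\end{Proposition}

{\it Proof.}
Existence follows from (\ref{energy}) and (P). For any solution
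$\varphi$ and any $M$, the function $\chi_{(-\infty,M]}(A)\varphi$ solves
a linear differential equation whose coefficients are bounded operators,
so it is determined by its data. Uniqueness follows as $M\to\infty$.
\fin

The data $(u(t_0),\partial_tu(t_0))$ and $\Phi(0)$ differ by a constant
invertible matrix, and we shall only use the latter.

\section{At a Big Bang/Crunch, a Big Brake or a Slow Big Rip
(Integrable Potential)}

In the first three lines of Figure \ref{table}, the field has a complete
set of asymptotic data. The next statement gives Theorems 3.1, 4.1, 5.1
and 6.1 of \cite{bachelot}. We denote by $U_\pm(\tau)$ the propagator
obtained by replacing $V$ with the constant $V_\pm$.

\begin{Theorem}[Wave operators]
\label{wave}
(a) Suppose $\tau_+<\infty$ and $V\in L^1(0,\tau_+)$. Then
$W_+\Phi(0):=\lim_{\tau\to\tau_+}\Phi(\tau)$ exists in $X_\theta$, and
$W_+$ is an isomorphism of $X_\theta$ and of each $X_{\theta,\delta}$.

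(b) Suppose $\tau_+=\infty$, $V-V_+\in L^1(0,\infty)$ and $\delta>-V_+$.
For each $\Phi(0)\in X_{\theta,\delta}$ there is a unique
$W_+\Phi(0)\in X_{\theta,\delta}$ such that
$$
\Vert\Phi(\tau)-U_+(\tau)W_+\Phi(0)\Vert_{X_\theta}\to0,\qquad
\tau\to\infty,
$$
and $W_+$ is an isomorphism of $X_{\theta,\delta}$.

In both cases $W_+$ is a real matrix function of $A$ with determinant
one. In particular, for $\theta=\frac12$ it preserves the symplectic form
$\langle\varphi_0,\tilde\varphi_1\rangle-
\langle\tilde\varphi_0,\varphi_1\rangle$.
\end{Theorem}

{\it Proof.}
(a) By (\ref{energy}), $T$ is bounded uniformly in $\mu$ and
$\tau\in[0,\tau_+)$. For each $\mu$, $T'$ is then integrable, so $T$ has a
limit $W_+(\mu)$ of determinant one. A $2\times2$ matrix of determinant
one has the same singular values as its inverse. Hence (P) applies to
$W_+$ and to $W_+^{-1}$.

(b) For $\mu\geq\delta$, the frequency $\omega_+:=(\mu+V_+)^{1/2}$ is
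uniformly comparable to $\omega$, and $U_+$ is an isometry for
$|\cdot|_{\omega_+}$. The matrix $Z(\tau):=U_+(-\tau)T(\tau)$ satisfies
$$
Z'=U_+(-\tau)\begin{pmatrix}0&0\\V_+-V&0\end{pmatrix}U_+(\tau)\,Z,
$$
where the coefficient has norm $|V-V_+|/\omega_+$. By Gronwall's lemma
$Z$ is uniformly bounded, and the argument of (a) applies to $Z$. The
statement follows because $U_+(\tau)$ and its inverse are uniformly
bounded on $X_{\theta,\delta}$.
\fin

The operator $W_-$ is defined in the same way at $\tau_-$.

\section{At a Big Crunch/Rip or a Sudden Singularity (Non Integrable
Potential)}

In this part $\tau_+<\infty$ and $s=\tau_+-\tau$. Following
\cite{delsanto}, the fourth and fifth lines of Figure \ref{table} are
handled in \cite{bachelot} by Riccati equations and a modified energy.
Duhamel's formula is sufficient, and it gives strong convergence.

\begin{Theorem}[Strong Big Rip, Sudden Singularity]
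\label{rip}
If $sV\in L^1(0,\tau_+)$, then $\varphi(\tau)$ converges in
$H^{1-\theta}$ as $\tau\to\tau_+$, and for $0\leq\tau<\tau_+$,
$$
\Vert\varphi'(\tau)\Vert_{H^{-\theta}}\leq
C\left(1+\int_0^\tau|V|\,d\sigma\right)\Vert\Phi(0)\Vert_{X_\theta}.
$$
\end{Theorem}

{\it Proof.}
We have
$$
\psi(\tau)=\psi(0)\cos\omega\tau+\psi'(0)\frac{\sin\omega\tau}{\omega}
+\int_0^\tau\frac{\sin\omega(\tau-\sigma)}{\omega}\,
(N-V(\sigma))\psi(\sigma)\,d\sigma,
$$
and $|\omega^{-1}\sin\omega(\tau-\sigma)|\leq\tau_+-\sigma$. Gronwall's
lemma gives $|\psi|\leq C|\Psi(0)|_\omega$, and by dominated convergence
$\psi$ has a limit at $\tau_+$. Differentiating the formula, we get
$\omega^{-1}|\psi'(\tau)|\leq C(1+\int_0^\tau|V|)|\Psi(0)|_\omega$. We
conclude by (P).
\fin

In cosmic time, $\Vert\partial_t\varphi\Vert_{H^{-\theta}}$ is thus
$O(r|\ln r|)$ if $\kappa=0$ and $\eta_0\leq-1$, and $O(r^{\eta_1-1})$ if
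$\eta_0=0$ and $\eta_1<1$. This contains Theorems 4.2 and 5.2 of
\cite{bachelot}.

For the last line of Figure \ref{table} we cut the time interval where
$\omega s$ is of order one, as in \cite{bachelot} and \cite{delsanto},
but we need no special functions.

\begin{Theorem}[Big Crunch, Big Rip]
\label{barrier}
Suppose $V=qs^{-2}+O(s^{\epsilon-2})$ with $q,\epsilon>0$, and let
$0<\nu<\frac12-\Re\sqrt{\frac14-q}$. Then $\varphi(\tau)\to0$ in
$H^{1-\theta}$ as $\tau\to\tau_+$, and for $0\leq\tau<\tau_+$,
\begin{equation}
\label{bar}
\Vert\varphi(\tau)\Vert_{H^{1-\theta}}
+s^{1-\nu}\Vert\varphi'(\tau)\Vert_{H^{-\theta}}
\leq C\Vert\Phi(0)\Vert_{X_\theta}.
\end{equation}
\end{Theorem}

{\it Proof.}
We may take $\epsilon\leq2$. For $s\geq\tau_+/\omega$, (\ref{energy})
gives $|\Psi(\tau)|_\omega\leq C|\Psi(0)|_\omega$. For
$s=e^{-y}\tau_+/\omega$ with $y\geq0$, the vector $Y=(\psi,s\psi')$ solves
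$$
\frac{dY}{dy}=MY-\begin{pmatrix}0&0\\ w&0\end{pmatrix}Y,\qquad
M:=\begin{pmatrix}0&1\\-q&-1\end{pmatrix},
$$
where $w:=s^2(\mu+V)-q=\omega^2s^2+O(s^\epsilon)$. The integral
$\int_0^\infty|w|\,dy$ is bounded uniformly in $\omega$. The eigenvalues
of $M$ are $-\frac12\pm\sqrt{\frac14-q}$, so
$\Vert e^{yM}\Vert\leq Ce^{-\nu y}$. Duhamel's formula and Gronwall's
lemma, applied to $e^{\nu y}|Y|$, give
$$
|\psi|+s|\psi'|\leq C(\omega s)^\nu|\Psi(0)|_\omega,\qquad
\omega s\leq\tau_+.
$$
Hence $\psi\to0$, and
$|\psi|+\omega^{-1}s^{1-\nu}|\psi'|\leq C|\Psi(0)|_\omega$ in both zones.
We conclude by (P).
\fin

\begin{Remark}
Theorem 6.2 of \cite{bachelot} assumes $(1-\eta_0)q>\frac14$, which
implies $q>0$, and its proof ends with (\ref{bar}) for some $\nu>0$. In
cosmic time, (\ref{bar}) bounds $r^{1-\nu(1-\eta_0)}\partial_t\varphi$.
The weight printed in that theorem is $r^{1+\eta_0-\nu}$. For $\eta_0>0$
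the printed bound follows from ours. For $\eta_0<0$ it is not what the
change of variable gives, and we do not claim it.
\end{Remark}

\section{Quantum field}

We now suppose that $\KK$ is compact. We denote by $\lambda_n$ and $\mu_n$
the eigenvalues of $-\Delta_\KK$ and of $A$, in increasing order and with
multiplicity, and by $\phi_n$ an orthonormal basis with
$A\phi_n=\mu_n\phi_n$. We fix $\delta>-\min(V_-,V_+)$ and put
$X:=X_{\frac12,\delta}$. This space has the two equivalent norms
$$
\Vert(\varphi_0,\varphi_1)\Vert_\pm^2:=
\Vert(A+V_\pm)^{\frac14}\varphi_0\Vert_{L^2}^2+
\Vert(A+V_\pm)^{-\frac14}\varphi_1\Vert_{L^2}^2 .
$$
For $\Vert\cdot\Vert_\pm$, it is the orthogonal sum of the particle space
$\{\varphi_1=i(A+V_\pm)^{1/2}\varphi_0\}$ and the antiparticle space
$\{\varphi_1=-i(A+V_\pm)^{1/2}\varphi_0\}$. Let $P^\pm_{pos}$ and
$P^\pm_{neg}$ be the associated projections. When Theorem \ref{wave}
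applies at both ends, the scattering operator is $S:=W_+W_-^{-1}$, and the
number of pairs created from the vacuum is
$$
\mathcal N:=\Vert P^+_{neg}SP^-_{pos}\Vert_{HS}^2 ,
$$
the Hilbert-Schmidt norm being taken from $\Vert\cdot\Vert_-$ to
$\Vert\cdot\Vert_+$. Its finiteness is Shale's condition \cite{shale} for
$S$ to be unitarily implementable.

\begin{Theorem}[Finite particle creation]
\label{main}
Let $L\geq\max(2,[d/2])$ be an integer. Assume (\ref{scale}) with $l=L$ if
$\kappa=0$, and with $l=L+2$ if $\kappa\neq0$. Suppose that each of the
two ends satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $\eta_0\geq1$;
\item[(ii)] $\kappa=0$ and $\frac{l-1}{l+1}\leq\eta_0<1$;
\item[(iii)] $\eta_0=0$ and $\eta_1>l-1$.
\end{enumerate}
Then $S$ is an isomorphism of $X$, the operators $P^+_{neg}SP^-_{pos}$ and
$P^+_{pos}SP^-_{neg}$ are Hilbert-Schmidt, and the Bogoliubov
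coefficients $\beta_n$ defined by (\ref{bog}) below satisfy
\begin{equation}
\label{bound}
\mathcal N=\sum_{\mu_n\geq\delta}|\beta_n|^2<\infty,\qquad
|\beta_n|^2\leq C(1+\lambda_n)^{-L-1}.
\end{equation}
\end{Theorem}

\begin{Remark}
Take $L=\max(2,[d/2])$, so that $L=2$ when $d\leq5$. In the first of the
six cases of Theorem 7.1 of \cite{bachelot}, each end is of type (i) or
(ii). In the next three, both ends are of type (i). In the last two, the
past end is of type (i) or (ii) and the future end is of type (iii), with
$l=2$ or $l=4$. The last three cases are stated there only for $d\leq5$.
\end{Remark}

The scale factor enters the proof only through the following properties,
which are checked in the Appendix by counting powers of $r$:
\begin{equation}
\label{H}
\begin{array}{l}
V\in C^L(\tau_-,\tau_+),\quad V\to V_\pm\text{ at }\tau_\pm,\quad
V-V_\pm\text{ is integrable near }\tau_\pm,\\[3pt]
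V^{(k)}\in L^1(\tau_-,\tau_+)\text{ for }1\leq k\leq L,\\[3pt]
V^{(k)}\to0\text{ at }\tau_\pm\text{ for }1\leq k\leq L-2.
\end{array}
\end{equation}
In particular $V,V',\dots,V^{(L-1)}$ are bounded.

The decay comes from the next lemma, which extends to a $2\times2$ system
the usual proof that a smooth function has a decaying Fourier transform.

\begin{Lemma}
\label{key}
Let $k\geq0$ be an integer, $0<\varepsilon\leq1$ and $\rho>0$. Let
$G\in L^1(\RR)$ be such that, for $0\leq j\leq k$, the distribution
$\partial_x^jG$ is a measure of total variation at most
$\varepsilon\rho^j$. Suppose that
\begin{equation}
\label{system}
\partial_xf=Ge^{-2ix}g,\qquad\partial_xg=Ge^{2ix}f,
\end{equation}
and that $|f|\to1$, $g\to0$ as $x\to-\infty$. Then
$|g(+\infty)|\leq C_k\,\varepsilon\rho^k$, where $C_k$ depends only on $k$.
\end{Lemma}

{\it Proof.}
Since $G\in L^1$, the functions $f$ and $g$ are bounded and have limits at
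$\pm\infty$. After multiplication by a constant phase, $f(-\infty)=1$.
Iterating the integral form of (\ref{system}), we get the Bremmer series
$g(+\infty)=\sum_{n\text{ odd}}I_n$, where
$$
I_n:=\int_{x_1<\dots<x_n}G(x_1)\cdots G(x_n)\,
e^{2i(x_1-x_2+\dots+x_n)}\,dx_1\cdots dx_n .
$$
We claim that
\begin{equation}
\label{In}
|I_n|\leq\frac{n^k\varepsilon^n}{n!}\left(\frac\rho2\right)^k.
\end{equation}
Convolution with a smooth probability density preserves the bounds on
$\partial_x^jG$, and $I_n$ is continuous in $G\in L^1$. So we may assume
that $G$ is smooth, with all its derivatives integrable.

Now add the same number $h$ to all the variables. The domain of integration
is unchanged, and since $n$ is odd, the alternating sum increases by $h$.
Hence
$$
e^{-2ih}I_n=\int_{x_1<\dots<x_n}G(x_1+h)\cdots G(x_n+h)\,
e^{2i(x_1-x_2+\dots+x_n)}\,dx_1\cdots dx_n .
$$
Differentiating $k$ times at $h=0$, we find
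$$
2^k|I_n|\leq\int_{x_1<\dots<x_n}
\left|(\partial_1+\dots+\partial_n)^k\left[G(x_1)\cdots G(x_n)\right]\right|
dx_1\cdots dx_n .
$$
The integrand is symmetric, so the integral is $1/n!$ times the integral
over $\RR^n$. The derivative is a sum of $n^k$ products, each of norm at
most $\varepsilon^n\rho^k$ in $L^1(\RR^n)$. This proves (\ref{In}), and
the lemma follows with $C_k=2^{-k}\sum_{n\geq1}n^k/n!$.
\fin

{\it Proof of the Theorem.}
By (\ref{H}), Theorem \ref{wave} applies at both ends. Thus $S$ is an
isomorphism of $X$, which acts on the mode $\phi_n$ by a real matrix
$S(\mu_n)$. We put
$$
\mathbf e(\Omega):=2^{-\frac12}\left(\Omega^{-\frac12},
i\Omega^{\frac12}\right)\in\CC^2\quad(\Omega>0),\qquad
\omega_\pm:=(\mu_n+V_\pm)^{\frac12}.
$$
The vectors $\mathbf e(\omega_\pm)\phi_n$ and
$\bar{\mathbf e}(\omega_\pm)\phi_n$, for $\mu_n\geq\delta$, are orthonormal
bases of the particle and antiparticle spaces. We define $\alpha_n$ and
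$\beta_n$ by
\begin{equation}
\label{bog}
S(\mu_n)\mathbf e(\omega_-)=\alpha_n\mathbf e(\omega_+)
+\beta_n\bar{\mathbf e}(\omega_+).
\end{equation}
By (\ref{bog}) and its complex conjugate, both operators of the theorem
have squared Hilbert-Schmidt norm $\sum|\beta_n|^2$. It is enough to show
that
\begin{equation}
\label{decay}
\beta_n=O\left(\mu_n^{-\frac{L+1}{2}}\right),\qquad n\to\infty.
\end{equation}
Indeed $\mu_n-\lambda_n$ is bounded by the min-max principle,
$\lambda_n\geq cn^{2/d}$ for large $n$ by Weyl's law, and $L+1>d/2$. So
(\ref{decay}) implies (\ref{bound}).\\

(1) We first reduce the mode equation to (\ref{system}). Let
$\mu=\mu_n\geq1+2\sup|V|$, and put
$$
\Omega(\tau):=(\mu+V(\tau))^{\frac12},\qquad
x:=\int_0^\tau\Omega\,d\sigma\in(x_-,x_+),
$$
so that $\Omega^2\geq\max(1,\mu/2)$. Let $\Psi$ be the solution of
(\ref{mode}) such that $W_-(\mu)\Psi(0)=\mathbf e(\omega_-)$. We define $f$
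and $g$ by
$\Psi=fe^{ix}\mathbf e(\Omega)+ge^{-ix}\bar{\mathbf e}(\Omega)$, that is
$$
fe^{ix}=2^{-\frac12}\left(\Omega^{\frac12}\psi
-i\Omega^{-\frac12}\psi'\right),\qquad
ge^{-ix}=2^{-\frac12}\left(\Omega^{\frac12}\psi
+i\Omega^{-\frac12}\psi'\right).
$$
Differentiating and using $\psi''=-\Omega^2\psi$, we obtain
(\ref{system}) with
$$
G=\frac{\Omega'}{2\Omega^2}=\frac{V'}{4\Omega^3}.
$$
As $\tau\to\tau_\pm$ we have $\Omega\to\omega_\pm$, and $U_\pm(\tau)$ only
multiplies $\mathbf e(\omega_\pm)$ and $\bar{\mathbf e}(\omega_\pm)$ by
phases. Whether the ends are finite or not, the definition of $W_\pm$
therefore gives
$$
|f|\to1\ \text{ and }\ g\to0\ \text{ at }x_-,\qquad
|g|\to|\beta_n|\ \text{ at }x_+.
$$
We extend $G$ to $\RR$ by zero, and $f,g$ continuously by constants.\\

(2) It remains to estimate $G$. We have
$\partial_x=\Omega^{-1}\partial_\tau$ and $\Omega'=V'/(2\Omega)$. By
induction on $j\leq L-1$, the function $\partial_x^jG$ is, on $(x_-,x_+)$,
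a linear combination with numerical coefficients of the terms
$$
\Omega^{-j-1-2p}\,V^{(k_1)}\cdots V^{(k_p)},\qquad
p\geq1,\quad k_i\geq1,\quad k_1+\dots+k_p=j+1.
$$
By (\ref{H}), the factor $V^{(k_1)}$ is integrable, and the other factors
$V^{(k_i)}$, if any, are bounded. Since $dx=\Omega\,d\tau$, we get, with
$C$ independent of $\mu$,
$$
\Vert\partial_x^jG\Vert_{L^1(x_-,x_+)}\leq C\mu^{-1-\frac j2},\qquad
0\leq j\leq L-1.
$$
At a finite end, $\partial_x^jG$ tends to zero for $j\leq L-3$, again by
(\ref{H}), while $|\partial_x^{L-2}G|\leq C\mu^{-1-\frac{L-1}2}$. So the
extension by zero creates no singular part in $\partial_x^jG$ for
$j\leq L-2$, and it adds to $\partial_x^{L-1}G$ at most two Dirac masses
of size $O(\mu^{-1-\frac{L-1}2})$.

For large $\mu$, Lemma \ref{key} thus applies with $k=L-1$,
$\varepsilon=C\mu^{-1}$ and $\rho=\mu^{-1/2}$. It gives (\ref{decay}).
\fin

\section{Conclusion}

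The Bogoliubov coefficient decays for the same reason as an ordinary
Fourier transform: a translation multiplies it by a phase. Because $G$
involves only the derivatives of $V$ and the local frequency, the proof
does not depend on whether $V_-=V_+$. Because $G$ can be extended by zero,
it does not depend on whether $\tau_\pm$ are finite. These two
distinctions produced the seven cases of \cite{bachelot}, and the first
one produced the restriction $d\leq5$. We have not reconsidered the
semilinear equation, which is studied separately in that paper.

\section{Appendix}

We justify Figure \ref{table} and (\ref{H}). Formula (\ref{V}) allows us
to work in cosmic time. We fix one end and put $L=l$ if $\kappa=0$, and
$L=l-2$ otherwise.

Let $\Sy^p_n$ be the space of the functions $F$, of class $C^n$ for small
$r>0$, such that for some $c\in\RR$ (possibly zero) and some $\epsilon>0$,
$$
\partial_r^k(F-cr^p)=O(r^{p+\epsilon-k}),\qquad0\leq k\leq n.
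$$
These spaces decrease as $p$ increases, we have
$\Sy^p_n\Sy^{p'}_n\subset\Sy^{p+p'}_n$, and $\partial_r$ maps $\Sy^p_n$ into
$\Sy^{p-1}_{n-1}$. By (\ref{scale}), $a\in\Sy^{\eta_0}_l$, and
$a-c_0r^{\eta_0}\in\Sy^p_l$ for every $p<\eta_1$. So (\ref{V}) gives:
\begin{enumerate}
\item[(A)] If $\kappa=0$, then $V\in\Sy_L^{2\eta_0}$.
\item[(B)] If $\kappa\neq0$, then $V\in\Sy_L^{2\eta_0-2}$, with
$c=\kappa d\eta_0[(d+1)\eta_0-2]c_0^2$. In particular, for $\eta_0=1$ we
have $V-V_\pm\in\Sy^p_L$ for some $p>0$.
\item[(C)] If $\eta_0=0$, then $V-V_\pm=O(r^{\eta_1-l+L})$, and
$V-V_\pm\in\Sy^p_L$ for every $p<\eta_1-l+L$.
\end{enumerate}
Since $|d\tau|=dr/a$, the end is at finite conformal time iff $\eta_0<1$,
and then, for some $\epsilon>0$,
$$
|\tau-\tau_\pm|=\frac{r^{1-\eta_0}}{c_0(1-\eta_0)}
\left(1+O(r^\epsilon)\right).
$$
Moreover a function which is $O(r^p)$ is integrable for $d\tau$ as soon as
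$p>\eta_0-1$. With (A), (B) and (C), these two facts give Figure
\ref{table}.

Under the hypotheses of Theorem \ref{main}, we have $V-V_\pm\in\Sy^p_L$
for some $p$ such that
\begin{equation}
\label{p}
p>0,\qquad p>\eta_0-1,\qquad p\geq(L-1)(1-\eta_0).
\end{equation}
In case (i) this follows from (A) or (B). In case (ii) we take $p=2\eta_0$
in (A), and the last inequality is exactly $\eta_0\geq\frac{L-1}{L+1}$. In
case (iii) we take $p=L-1$ in (C).

The first two inequalities of (\ref{p}) give the first line of (\ref{H}).
Since $\partial_\tau=\mp a\partial_r$,
$$
\partial_\tau^k(V-V_\pm)\in\Sy_{L-k}^{\,p-k(1-\eta_0)},\qquad
0\leq k\leq L-1.
$$
For $k\leq L-2$ the exponent is positive, which gives the third line. For
$k\leq L-1$ it is nonnegative, so $V^{(k)}\in\Sy_1^0$ and
$\partial_rV^{(k)}=O(r^{\epsilon-1})$. Therefore
$$
\int|V^{(k+1)}|\,d\tau=\int|\partial_rV^{(k)}|\,dr
$$
converges at the end, which gives the second line.

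\end{document}
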